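\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\KK{\mathbb{K}}
\newcommand\CC{\mathbb{C}}
\newcommand\LL{\mathbb{L}}
\newcommand\OO{\mathcal{O}}
\newcommand\Hc{\mathrm{H}_{\mathrm{c}}^{\bullet}}
\newcommand\BG{\mathrm{B}\mathbb{G}_{\mathrm{m}}}
\newcommand\one{\mathbf{1}}
\newcommand\ua{\underline{\alpha}}

\title{A short proof of positivity for toric Kac polynomials\\ in higher depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
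We give a short proof of Vernet's theorem that the number of locally free,
absolutely indecomposable, rank $1$ representations of a quiver over
$\FF_q[t]/(t^\alpha)$ is a polynomial in $q$ with non-negative coefficients.
We allow each arrow to have its own depth. The resulting counts satisfy a
two-term recursion, in which a deepest arrow is either contracted or made
shallower, and positivity follows by induction.

The same recursion gives direct proofs of Vernet's results on the limit of
infinite depth and on the cohomology of toric preprojective stacks.
\end{abstract}

\section{Introduction}

The number of absolutely indecomposable representations of a quiver $Q$ over
$\FF_q$, in a fixed dimension vector, is a polynomial in $q$ \cite{Kac83}.
Kac conjectured that its coefficients are non-negative. This was proved by
geometric methods, in \cite{CBVB04} for indivisible dimension vectors and in
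\cite{HLRV13} in general. In the toric case, where all dimensions equal $1$,
the polynomial is a specialization of the Tutte polynomial \cite{Tut54}, and
positivity comes from deleting and contracting arrows \cite[\S3]{AMRV22}.

Now replace $\FF_q$ by $\OO_\alpha=\FF_q[t]/(t^\alpha)$, where the integer
$\alpha\geq1$ is called the depth. Let $A_{Q,\one,\alpha}(q)$ be the number of
isomorphism classes of absolutely indecomposable representations of $Q$ over
$\OO_\alpha$ which are free of rank $1$ at every vertex. Hausel, Letellier and
Rodriguez-Villegas \cite{HLRV24} and Wyss \cite{Wys17} computed this number by
sorting representations according to the valuations of their arrows. Their
formulas involve powers of $q-1$, so the signs of the coefficients are not
visible. The following statement was conjectured in \cite[Rmk.~7.7]{HLRV24} and
is the main theorem of \cite{Ver23}.

\begin{thm}[Vernet]\label{Thm/Main}
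For every quiver $Q$ and every $\alpha\geq1$, the count $A_{Q,\one,\alpha}(q)$
is a polynomial in $q$ with non-negative integer coefficients.
\end{thm}

In this paper we prove Theorem \ref{Thm/Main} directly from the definitions.

\paragraph*{A depth for each arrow}

A rank $1$ representation is given by a scalar $x_c\in\OO_\alpha$ for each
arrow $c\in Q_1$. Given $\ell\in\ZZ_{\geq0}^{Q_1}$, we count only those
representations which satisfy $t^{\ell_c}x_c=0$ for all $c$. We call an arrow
$a$ \emph{deepest} if it is not a loop, $\ell_a\geq1$, and $\ell_a\geq\ell_c$
for all non-loop arrows $c$. We write $Q/a$ for the contracted quiver,
$\ell/a$ for the restriction of $\ell$ to its arrows, and $e_a$ for the basis
vector of $\ZZ^{Q_1}$ indexed by $a$.

\begin{thm}\label{Thm/Depths}
Let $Q$ be a quiver and $\ell\in\ZZ_{\geq0}^{Q_1}$. There is a polynomial
$P_{Q,\ell}\in\ZZ_{\geq0}[q]$ which, for every finite field $\FF_q$ and every
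depth $\alpha\geq\max_c\ell_c$, counts the isomorphism classes of absolutely
indecomposable rank $1$ representations $x$ over $\OO_\alpha$ with
$t^{\ell_c}x_c=0$ for all $c$. If $a$ is a deepest arrow, then
\begin{equation}\label{Eq/Rec}
P_{Q,\ell}=P_{Q,\ell-e_a}+P_{Q/a,\,\ell/a}.
\end{equation}
\end{thm}

Theorem \ref{Thm/Main} is the case of the constant vector
$\ell=\ua:=(\alpha,\ldots,\alpha)$.

\paragraph*{Relation to earlier work}

Vernet's proof \cite[\S4.2]{Ver23} (see also \cite[Ch.~4]{Ver24}) has three
stages. An algorithm, which alternates between contracting arrows, deleting
loops and dividing by $t$, attaches a valued spanning tree to each
representation. The representations with a given tree are then described by
inequalities on valuations along paths of the tree. Finally, the orbits in each
of these strata are counted by induction on $\alpha$.

We keep two ideas from earlier work. Normalizing one arrow and contracting it is
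the argument of Abdelgadir, Mellit and Rodriguez-Villegas in depth $1$
\cite[\S3]{AMRV22}. Treating the arrows of smallest valuation first is due to
Vernet. The new ingredient is the induction hypothesis. The class of pairs
$(Q,\ell)$ is stable under each single step, so there is no need to record the
history of the steps. Spanning trees, the algorithm and the description of its
strata all drop out of the proof.

\paragraph*{Asymptotic counts and cohomology}

The other toric positivity and purity results of \cite{Ver23} follow from the
same recursion. Let $b(Q)$ be the first Betti number of $Q$. As in
\cite{Ver23}, we call $Q$ 2-connected if it is connected and has no bridge.
For such $Q$, Wyss \cite{Wys17} introduced the limit
$A_Q(q):=\lim_{\alpha\to\infty}q^{-\alpha b(Q)}A_{Q,\one,\alpha}(q)$.

\begin{thm}\label{Thm/Asymp}
Let $Q$ be a 2-connected quiver with $n$ vertices. There are integers
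$k\geq0$, $m\geq1$ and a polynomial $F\in\ZZ_{\geq0}[q]$ such that
\[
A_Q(q)=\frac{F(q)}{q^k(q^m-1)^{n-1}}.
\]
\end{thm}

Dividing by $(1-q^{-1})^{b(Q)}$ gives the positivity statement of
\cite[\S4.1]{Ver23}, which is proved there with Cohen--Macaulay
Stanley--Reisner rings.

Next, work over $\CC$. Let $\mu_Q$ be the moment map in rank $\one$ and depth
$\alpha$, and let $G_Q=(\OO_\alpha^\times)^{Q_0}$. Put
$\chi(Q)=\#Q_0-\#Q_1$ and $\LL=\Hc(\mathbb{A}^1)$; see Section
\ref{Sect/Purity} for the remaining notation. A vector $\lambda\in\CC^{Q_0}$ is
called generic if $I=Q_0$ is the only non-empty subset of $Q_0$ with
$\sum_{v\in I}\lambda_v=0$.

\begin{thm}[{\cite[\S4.3]{Ver23}}]\label{Thm/Coh}
For generic $\lambda$, there are isomorphisms of graded mixed Hodge structures
\begin{align}
\Hc\big([\mu_Q^{-1}(t^{\alpha-1}\lambda)/G_Q]\big)
&\simeq A_{Q,\one,\alpha}(\LL)\otimes\LL^{1-\alpha\chi(Q)}\otimes\Hc(\BG),
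\label{Eq/Gen}\\
\Hc\big([\mu_Q^{-1}(0)/G_Q]\big)\otimes\LL^{\alpha\chi(Q)}
&\simeq\bigoplus_{Q_0=I_1\sqcup\ldots\sqcup I_s}\ \bigotimes_{r=1}^s
\Big(A_{Q|_{I_r},\one,\alpha}(\LL)\otimes\LL\otimes\Hc(\BG)\Big),
\label{Eq/Zero}
\end{align}
where the sum runs over the set partitions of $Q_0$. In particular, both stacks
have pure cohomology.
\end{thm}

Our proof needs neither a partial order on valued spanning trees nor point
counts of the fibers of $\mu_Q$. Geometric forms of deletion-contraction appear
in \cite{AMRV22} and \cite{DMS24}. Purity for related moduli spaces is proved
in \cite{HJV25}, using non-reductive invariant theory.

\paragraph*{Plan of the paper}

Section \ref{Sect/Prelim} fixes notation. Theorems \ref{Thm/Main} and
\ref{Thm/Depths} are proved in Section \ref{Sect/Pos}, without using any
outside result. Section \ref{Sect/Further} applies the recursion to Theorems
\ref{Thm/Asymp} and \ref{Thm/Coh}, and is not needed for the main theorem.

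\section{Preliminaries}\label{Sect/Prelim}

In this section, we express $A_{Q,\one,\alpha}$ as a number of orbits and define
its refinement by depth vectors. Quivers are finite and have at least one
vertex. Loops and parallel arrows are allowed. We fix a field $\KK$ and
$\alpha\geq1$, and write $\OO=\OO_\alpha=\KK[t]/(t^\alpha)$.

\subsection{Toric representations}

A toric representation of $Q$ over $\OO$ consists of a free $\OO$-module of rank
$1$ at each vertex and an $\OO$-linear map along each arrow. After choosing
bases, it becomes a point $x\in\OO^{Q_1}$. Isomorphism classes are the orbits of
the group $G_Q=(\OO^\times)^{Q_0}$, which acts by
\[
(g\cdot x)_c=g_v\,x_c\,g_u^{-1}\qquad\text{for an arrow }c:u\to v.
\]
A representation is absolutely indecomposable if it is indecomposable after
extending scalars to an algebraic closure of $\KK$. The \emph{support} of $x$ is
the graph with vertex set $Q_0$ and edge set $\{c\mid x_c\neq0\}$. The following
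criterion is standard.

\begin{lem}\label{Lem/Supp}
A toric representation is absolutely indecomposable if and only if its support
is connected.
\end{lem}

\begin{proof}
The local ring $\OO$ is indecomposable as a module over itself. Splitting $x$
into two non-zero summands therefore amounts to splitting $Q_0$ into two
non-empty parts, with $x_c=0$ for every arrow $c$ between them. So $x$ is
indecomposable exactly when its support is connected. Extending scalars does not
change the support.
\end{proof}

\subsection{Depth vectors and contraction}

\begin{df}
For $\ell\in\{0,\ldots,\alpha\}^{Q_1}$, put $|\ell|=\sum_c\ell_c$ and
\[
X(Q,\ell)=\{x\in\OO^{Q_1}\mid x\text{ has connected support and }
t^{\ell_c}x_c=0\text{ for all }c\}.
\]
When $\KK=\FF_q$, let $N(Q,\ell)$ be the number of $G_Q$-orbits in $X(Q,\ell)$.
\end{df}

The condition $t^{\ell_c}x_c=0$ says that $x_c$ lies in the ideal
$t^{\alpha-\ell_c}\OO$, which has dimension $\ell_c$ over $\KK$. By Lemma
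\ref{Lem/Supp}, $N(Q,\ell)$ is the count in Theorem \ref{Thm/Depths}, and
$N(Q,\ua)=A_{Q,\one,\alpha}(q)$.

For a non-loop arrow $a:i\to j$, the quiver $Q/a$ is obtained by removing $a$
and identifying $i$ with $j$. All other arrows are kept, and those joining $i$
and $j$ become loops. We identify $G_{Q/a}$ with the subgroup
$\{g\in G_Q\mid g_i=g_j\}$.

\section{Positivity in fixed depth}\label{Sect/Pos}

In this section $\KK=\FF_q$. We prove the recursion and deduce positivity.

\begin{prop}\label{Prop/Rec}
If $a$ is a deepest arrow, then $N(Q,\ell)=N(Q,\ell-e_a)+N(Q/a,\ell/a)$.
\end{prop}

\begin{proof}
Write $a:i\to j$, $d=\ell_a$ and $\tau=t^{\alpha-d}\neq0$. An element of
$\tau\OO$ lies either in $t\tau\OO$ or in $\tau\OO^\times$. Hence $X(Q,\ell)$ is
the disjoint union of the invariant subsets $X(Q,\ell-e_a)$ and
\[
U=\{x\in X(Q,\ell)\mid x_a\in\tau\OO^\times\}.
\]
We must show that $U$ contains $N(Q/a,\ell/a)$ orbits.

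Since $i\neq j$, rescaling at $j$ moves every point of $U$ into the slice
$S=\{x\in U\mid x_a=\tau\}$. An element $g$ sends a point of $S$ into $S$ if and
only if $g_j\tau=g_i\tau$, that is, $g_j\equiv g_i\pmod{t^d}$. Such elements
form the subgroup
\[
H=G_{Q/a}\times K,\qquad K=1+t^d\OO\ \text{ placed at the vertex }j.
\]
Thus $U/G_Q=S/H$. Now $K$ acts trivially on $S$. Indeed, it fixes the
coordinates of loops, and $t^d$ annihilates all other coordinates because $a$ is
deepest. So $S/H=S/G_{Q/a}$.

Finally, a graph containing the edge $a$ is connected if and only if its
contraction along $a$ is connected. Forgetting $x_a$ is therefore a
$G_{Q/a}$-equivariant bijection $S\to X(Q/a,\ell/a)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm/Main} and \ref{Thm/Depths}]
We use induction on $|\ell|$. Suppose that there is no deepest arrow, so that
$\ell_c=0$ for all non-loop arrows $c$. If $Q$ has at least two vertices, then
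no support is connected and $N(Q,\ell)=0$. If $Q$ has one vertex, then every
support is connected and $G_Q$ acts trivially, so $N(Q,\ell)=q^{|\ell|}$.

Otherwise, choose a deepest arrow $a$; this choice depends only on $(Q,\ell)$.
Both $|\ell-e_a|$ and $|\ell/a|$ are smaller than $|\ell|$. By Proposition
\ref{Prop/Rec} and induction, $N(Q,\ell)$ is the sum of two polynomials in
$\ZZ_{\geq0}[q]$ which depend neither on the field nor on $\alpha$. This proves
Theorem \ref{Thm/Depths}, and $\ell=\ua$ gives Theorem \ref{Thm/Main}.
\end{proof}

\begin{exmp}
Let $Q$ consist of two arrows joining two distinct vertices. For $m\geq n$ and
$m\geq1$, the recursion reads $P_{(m,n)}=P_{(m-1,n)}+q^n$, with $P_{(0,0)}=0$.
By symmetry in the two arrows,
\[
A_{Q,\one,\alpha}=q^\alpha+2q^{\alpha-1}+\ldots+2q+1.
\]
The choice of a deepest arrow matters: $P_{(2,1)}=2q+1$, whereas applying
\eqref{Eq/Rec} to the other arrow would give $q^2+2$.
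\end{exmp}

\begin{rmk}
The proof applies unchanged to $\OO=R/(t^\alpha)$, for any discrete valuation
ring $R$ with uniformizer $t$ and residue field $\FF_q$. For instance,
$P_{Q,\ell}(p)$ counts the orbits in $X(Q,\ell)$ over $\ZZ/p^\alpha\ZZ$.
\end{rmk}

\section{Asymptotic counts and purity}\label{Sect/Further}

\subsection{Positivity in infinite depth}

Here we apply \eqref{Eq/Rec} once to every arrow, which lowers all depths by
$1$. Call $\delta\in\ZZ^{Q_1}$ \emph{balanced} if any two of its entries differ
by at most $1$. Fix a real number $q>1$.

\begin{prop}\label{Prop/Limit}
Let $Q$ be 2-connected with $n$ vertices, and let $\delta$ be balanced. As
$\alpha\to\infty$, the sequence
$u_\alpha=q^{-\alpha b(Q)}P_{Q,\ua+\delta}(q)$ converges to a finite sum of terms
\[
\frac{q^k}{(q^{d_1}-1)\cdots(q^{d_{n-1}}-1)},\qquad
k\in\ZZ,\quad d_1,\ldots,d_{n-1}\in\ZZ_{\geq1},
\]
whose exponents depend only on $(Q,\delta)$.
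\end{prop}

\begin{proof}
We use induction on $\#Q_1$. If there are no arrows, then $n=1$ and
$u_\alpha=1$. The coordinate of a loop $c$ is $G_Q$-invariant and does not affect
connectedness. So deleting $c$ divides $P_{Q,\ell}$ by $q^{\ell_c}$. It also
lowers $b(Q)$ by $1$, and hence divides $u_\alpha$ by $q^{\delta_c}$.

We may thus assume that $Q$ has arrows but no loops. Then $b:=b(Q)\geq1$, as $Q$
has no bridge. List the arrows as $a_1,\ldots,a_p$ in order of non-increasing
$\delta$, and put $\delta^{(r)}=\delta-e_{a_1}-\ldots-e_{a_{r-1}}$. Each
$\delta^{(r)}$ is balanced and takes its maximum at $a_r$. For large $\alpha$,
applying \eqref{Eq/Rec} to $a_1,\ldots,a_p$ in turn gives
\[
u_\alpha=q^{-b}u_{\alpha-1}+v_\alpha,\qquad
v_\alpha=\sum_{r=1}^p q^{-\alpha b}\,P_{Q/a_r,\,(\ua+\delta^{(r)})/a_r}(q).
\]
Each $Q/a_r$ is 2-connected, with $n-1$ vertices and Betti number $b$. By
induction, $v_\alpha$ converges to a sum $v$ of terms as above, each with $n-2$
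factors in the denominator. Since $0<q^{-b}<1$, the sequence $u_\alpha$ converges
to $vq^b/(q^b-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm/Asymp}]
Take $\delta=0$, and let $m$ be a common multiple of all the exponents $d_r$ that
occur. Each term has exactly $n-1$ factors in its denominator, and
$(q^m-1)/(q^{d_r}-1)\in\ZZ_{\geq0}[q]$. Hence $(q^m-1)^{n-1}A_Q(q)$ is a Laurent
polynomial with non-negative integer coefficients.
\end{proof}

\subsection{Cohomology of toric preprojective stacks}\label{Sect/Purity}

We now take $\KK=\CC$ and repeat the proof of Proposition \ref{Prop/Rec} in
cohomology. Let $G_Q$ act on pairs $(x,y)\in\OO^{Q_1}\times\OO^{Q_1}$, as before
on $x$ and by the inverse characters on $y$. The moment map is
\[
\mu_Q(x,y)_v=\sum_{c\text{ ending at }v}x_cy_c
-\sum_{c\text{ starting at }v}x_cy_c\qquad(v\in Q_0).
\]
Loops do not contribute to it.

We write $\Hc$ for compactly supported rational cohomology, viewed as a graded
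mixed Hodge structure. Thus $\LL=\QQ(-1)[-2]$. Powers of $\LL$ are tensor powers,
and $P(\LL)=\bigoplus_k(\LL^k)^{\oplus p_k}$ for
$P=\sum_kp_kq^k\in\ZZ_{\geq0}[q]$. We use the following general facts about
quotients of complex varieties by linear algebraic groups; see
\cite{Del74,EG98,Tub25}.
\begin{enumerate}
\item[(C1)] $\Hc$ depends only on the quotient stack and satisfies the
K\"unneth formula. Moreover, $\Hc(\BG)\simeq\bigoplus_{k\geq1}\LL^{-k}$.
\item[(C2)] If $\mathcal{Y}'\to\mathcal{Y}$ is an \'etale-locally trivial
fibration with fiber $\mathbb{A}^k$, then
$\Hc(\mathcal{Y}')\simeq\Hc(\mathcal{Y})\otimes\LL^k$.
\item[(C3)] A closed substack $\mathcal{Z}\subseteq\mathcal{Y}$ with open
complement $\mathcal{U}$ gives a long exact sequence of mixed Hodge structures
relating $\Hc(\mathcal{U})$, $\Hc(\mathcal{Y})$ and $\Hc(\mathcal{Z})$.
\end{enumerate}
Suppose in (C3) that $\Hc(\mathcal{U})$ and $\Hc(\mathcal{Z})$ are direct sums of
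powers of $\LL$. Then the connecting maps vanish by parity, and $\mathcal{Y}$
has only even cohomology, of Hodge type $(k,k)$ in degree $2k$. In this case,
therefore,
\begin{equation}\label{Eq/Add}
\Hc(\mathcal{Y})\simeq\Hc(\mathcal{U})\oplus\Hc(\mathcal{Z}).
\end{equation}

\begin{prop}\label{Prop/Coh}
Let $\lambda\in\CC^{Q_0}$ satisfy $\sum_v\lambda_v=0$, and put
\[
Y(Q,\ell,\lambda)=\{(x,y)\in X(Q,\ell)\times\OO^{Q_1}\mid
\mu_Q(x,y)=t^{\alpha-1}\lambda\}.
\]
Then $\Hc([Y(Q,\ell,\lambda)/G_Q])\simeq
P_{Q,\ell}(\LL)\otimes\LL^{1-\alpha\chi(Q)}\otimes\Hc(\BG)$.
\end{prop}

\begin{proof}
We use induction on $|\ell|$. Suppose that there is no deepest arrow. If
$\#Q_0\geq2$, both sides vanish. If $\#Q_0=1$, then $Y(Q,\ell,\lambda)$ is an
affine space of dimension $|\ell|+\alpha\#Q_1$, with trivial action of
$\OO^\times$. The map $\BG\to\mathrm{B}\OO^\times$ has fiber
$1+t\OO\simeq\mathbb{A}^{\alpha-1}$, so
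$\Hc(\mathrm{B}\OO^\times)\simeq\LL^{1-\alpha}\otimes\Hc(\BG)$ by (C2). This gives
the formula, since $P_{Q,\ell}=q^{|\ell|}$.

Now let $a:i\to j$ be deepest, and keep the notation $d,\tau,H,K$ from the proof
of Proposition \ref{Prop/Rec}. The subvariety $Y(Q,\ell-e_a,\lambda)$ is closed
in $Y(Q,\ell,\lambda)$. Its complement $\widetilde U$ is defined by
$x_a\in\tau\OO^\times$. As $G_Q$ acts transitively on $\tau\OO^\times$ with
stabilizer $H$, we have $[\widetilde U/G_Q]\simeq[\widetilde S/H]$, where
$\widetilde S\subseteq\widetilde U$ is the slice $x_a=\tau$.

Define $\lambda/a$ by assigning $\lambda_i+\lambda_j$ to the merged vertex, and
let $Y'=Y(Q/a,\ell/a,\lambda/a)$. On $\widetilde S$, replace the moment map
equation at $i$ by the sum of the equations at $i$ and $j$. The equations other
than the one at $j$ then say exactly that $(x_c,y_c)_{c\neq a}\in Y'$. The
equation at $j$ reads $\tau y_a=f$, where $f$ is a signed sum of
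$t^{\alpha-1}\lambda_j$ and of products $x_cy_c$ for non-loop arrows $c\neq a$ of
$Q$. Because $a$ is deepest, $f$ takes values in $\tau\OO$. So the equation
determines $y_a$ modulo $t^d$ and leaves its other $\alpha-d$ coefficients free.
Hence both maps in
\[
[\widetilde S/H]\longleftarrow[\widetilde S/G_{Q/a}]\longrightarrow[Y'/G_{Q/a}]
\]
are fibrations with fiber $\mathbb{A}^{\alpha-d}$, the left one being a
$K$-torsor. By (C2), we get
$\Hc([\widetilde U/G_Q])\simeq\Hc([Y'/G_{Q/a}])$. Since $\chi(Q/a)=\chi(Q)$, the
formula follows from the induction hypothesis, \eqref{Eq/Add} and
\eqref{Eq/Rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm/Coh}]
Let $\mu_Q(x,y)=t^{\alpha-1}\lambda$, and let $I$ be the vertex set of a component
of the support of $x$. Summing the equations over $I$ gives
$\sum_{v\in I}\lambda_v=0$. For generic $\lambda$ this forces $I=Q_0$. The fiber
is therefore $Y(Q,\ua,\lambda)$, and \eqref{Eq/Gen} follows from Proposition
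\ref{Prop/Coh}.

For \eqref{Eq/Zero}, stratify $\mu_Q^{-1}(0)$ by the partition
$Q_0=I_1\sqcup\ldots\sqcup I_s$ into components of the support of $x$. The locus
where this partition refines a given one is closed. So the strata can be listed
in such a way that each initial union is closed. Fix a stratum, let $Q|_{I_r}$ be
the full subquiver on $I_r$, and let $m$ be the number of arrows joining
different parts. For these arrows, $x_c=0$ and $y_c$ is arbitrary. The stratum is
thus an equivariant vector bundle of rank $\alpha m$ over
$\prod_rY(Q|_{I_r},\ua,0)$. Moreover, $\chi(Q)=\sum_r\chi(Q|_{I_r})-m$. By (C1),
(C2) and Proposition \ref{Prop/Coh}, the cohomology of its quotient by $G_Q$,
tensored with $\LL^{\alpha\chi(Q)}$, is the summand of \eqref{Eq/Zero} indexed by
the partition. We conclude by \eqref{Eq/Add}.
\end{proof}

\end{document}
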